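\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{re}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{\bf A short proof of low regularity well-posedness for the fifth order
Kadomtsev-Petviashvili I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\, Chen, Li and Miao showed that the equation
$\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+uu_x=0$,
$\alpha\in\R$, is locally well-posed in the interpolated energy spaces $E_s$,
$0<s\le1$. We give a short proof, which also covers $s=0$ and yields global
solutions. The bilinear estimate is reduced to one symmetric integral, and this
integral is split into two parts. Each part is bounded by the Cauchy-Schwarz
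inequality and an explicit change of variables. The estimate needs no dyadic
decomposition, no oscillatory integral and no Strichartz estimate for the KP group.

\section{Introduction}

This note concerns the initial value problem for the fifth order
Kadomtsev-Petviashvili I (KP-I) equation
\begin{equation}\label{KP}
\left\{\begin{array}{l}
\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\\
u(0,x,y)=u_0(x,y),\qquad (x,y)\in\R^2,
\end{array}\right.
\end{equation}
where $\alpha\in\R$ and $u_0$ is real valued. It is a model for long dispersive
waves that depend weakly on the transverse variable $y$.

Write $\zeta=(\xi,\mu)$ for the variable dual to $(x,y)$. The dispersive function
and the resonance function of (\ref{KP}) are
$$\omega(\zeta)=\xi^5-\alpha\xi^3+\frac{\mu^2}{\xi},\qquad
R=\omega(\zeta_1+\zeta_2)-\omega(\zeta_1)-\omega(\zeta_2).$$
For KP-II equations, a lower bound on $|R|$ compensates for the derivative in the
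nonlinearity, as Bourgain \cite{Bou} discovered. For KP-I equations, $R$ vanishes
on a large set. In the third order case this rules out Picard iteration \cite{MST},
and Ionescu, Kenig and Tataru \cite{IKT} reached the energy space by another
method. In the fifth order case iteration does work, and the difficulty is to
estimate the interactions for which $R$ is small.

The mass and the Hamiltonian of (\ref{KP}) suggest the spaces $E_s$ with norm
$$\|f\|_{E_s}=\|w^s\hat f\|_{L^2},\qquad w(\zeta)=1+\xi^2+\frac{|\mu|}{|\xi|}.$$
Here $E_0=L^2$, and $E_1$ is the energy space. Saut and Tzvetkov \cite{ST} proved
global well-posedness in $E_1$. Chen, Li and Miao \cite{CLM} introduced the scale
$E_s$ and obtained local well-posedness for $0<s\le1$. Li and Xiao \cite{LX} then
obtained global well-posedness in the anisotropic Sobolev spaces $H^{s_1,s_2}$,
$s_1,s_2\ge0$, and in particular in $L^2$. Negative values of $s_1$ were reached in
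\cite{GHF,LYZ}. For pure power dispersion, Sanwal and Schippa \cite{SS} and
Kinoshita, Sanwal and Schippa \cite{KSS} developed an approach based on the
nonlinear Loomis-Whitney inequality. When $\alpha=0$, the latter paper gives local
well-posedness of (\ref{KP}) in $H^{s_1,0}$ for all $s_1>-2$.

We use the solution spaces of \cite{CLM}. The spatial Fourier transform has kernel
$e^{-i(x\xi+y\mu)}$ and the space-time transform has kernel
$e^{-i(x\xi+y\mu-t\tau)}$. Both are normalized to be unitary and denoted by a hat.
The linear group $S(t)$ is the multiplier $e^{-it\omega}$, so free waves have their
spectrum on the surface $\tau=\omega(\zeta)$.

\begin{definition}
Let $\chi_0$ be the indicator function of $\{|\sigma|\le1\}$, and let $\chi_j$ be
that of $\{2^{j-1}<|\sigma|\le2^j\}$ for $j\ge1$. With
$\jb{\sigma}=(1+\sigma^2)^{1/2}$, set
$$\|u\|_{X_{s,b}}=\sum_{j\ge0}2^{jb}\|\chi_j(\tau-\omega)w^s\hat u\|_{L^2},\qquad
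\|u\|_{Y_{s,b}}=\|\jb{\tau-\omega}^bw^s\hat u\|_{L^2}.$$
For an interval $I$, the space $X_{s,b}(I)$ consists of the restrictions to $t\in I$
of elements of $X_{s,b}$. Its norm is the infimum of the norms of all extensions.
\end{definition}

By a solution of (\ref{KP}) on $I$ we mean a function $u\in C(I;L^2)$ such that
\begin{equation}\label{duhamel}
u(t)=S(t)u_0-\frac12\int_0^tS(t-t')\partial_x(u^2)(t')\,dt',\qquad t\in I.
\end{equation}
Since $u^2\in C(I;L^1)$, the integral makes sense on the Fourier side for each
$\zeta$ with $\xi\ne0$. The main theorem of \cite{CLM} is the case $s>0$ of the
following statement.

\begin{theorem}\label{local}
Let $\alpha\in\R$, $0\le s\le1$ and $\frac12<b<\frac8{15}$. For every $\rho>0$ there
is $T=T(\rho)>0$ such that, for each real valued $u_0$ with $\|u_0\|_{E_s}<\rho$,
problem (\ref{KP}) has exactly one solution $u$ in $X_{s,b}(I)$, $I=[-T,T]$. This
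solution belongs to $C(I;E_s)$. The map $u_0\mapsto u$ is real analytic, hence
smooth, from this ball of $E_s$ into $X_{s,b}(I)$.
\end{theorem}

The same estimates give the global result, which for $s=1$ and $s=0$ is found in
\cite{ST,CLM} and \cite{LX} respectively.

\begin{theorem}\label{global}
The solution of Theorem \ref{local} extends to a solution $u\in C(\R;E_s)$ with
constant $L^2$ norm. It is the only solution that belongs to $X_{s,b}(J)$ for some
neighbourhood $J$ of each time.
\end{theorem}

As usual, everything rests on a bilinear estimate. In \cite{CLM} it is proved by
separating low-low, high-high and high-low interactions, and subdividing these
according to the dominant terms of the weights, the modulations, the size of $R$ and
the size of a Jacobian. The proof in \cite{LX} is shorter but follows a similar
scheme. The arguments in \cite{SS,KSS} are the closest to ours. They combine linear
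Strichartz estimates, bilinear Strichartz estimates and a general Loomis-Whitney
theorem on dyadic blocks. They reach negative regularity, which we do not attempt,
and they do not treat the weight $|\mu|/|\xi|$. Three observations shorten the
proof.

\begin{enumerate}
\item The weight $w^s$ can be removed at the start, if the derivative is replaced by
the largest of the three $x$-frequencies, $N$. The resulting multiplier is
symmetric, so the different frequency interactions need not be distinguished.
\item We parametrize the interactions by $r=R/(\xi_1\xi_2\xi_3)$, where
$\xi_3=-\xi_1-\xi_2$. On a level set of $r$, the Loomis-Whitney inequality that we
need follows from the monotonicity of one explicit function.
\item We split at $|r|=N^{3/4}$, far below the usual resonance threshold
$|r|\sim N^2$. Below the cut, it is then enough to integrate the level set estimate
in $r$. Above the cut, the dispersion in $y$ alone is enough.
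\end{enumerate}

\begin{re}
The underlying tools come from earlier work. The trilinear gain for resonant KP-I
interactions is due to \cite{IKT}. It was identified in \cite{SS} as a case of the
nonlinear Loomis-Whitney inequality of \cite{BCW,BHT}. The method of proving such an
inequality by two applications of Cauchy-Schwarz, used in Proposition \ref{LW}, is
that of Koch and Steinerberger \cite{KS}. Freezing $\xi$ and using the one
dimensional Schr\"odinger equation, as in Proposition \ref{L4}, is done for low
frequencies in \cite[Section 2]{SS}; our proof of that proposition is the classical
computation of \cite{Bou,KPV}. Apart from textbook facts, the only result used
without proof is the one variable inequality (\ref{GTV}).
\end{re}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$, the
exponents and fixed cut-off functions, and $A\sim B$ if $A\lesssim B\lesssim A$.

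Section 2 contains the linear estimates and two auxiliary inequalities. The bilinear
estimate is proved in Section 3, and the two theorems in Section 4.

\section{The Linear Estimates}

In terms of the spatial Fourier transform,
\begin{equation}\label{conj}
\|u\|_{Y_{s,b}}=\Big\|w^s\,\|e^{it\omega}\hat u(\zeta,t)\|_{H^b_t}\Big\|_{L^2_\zeta}.
\end{equation}
Cauchy-Schwarz in $j$, the inclusion $\ell^1\subset\ell^2$ and the Sobolev embedding
in $t$ give, in this order,
\begin{equation}\label{emb}
Y_{s,b'}\hookrightarrow X_{s,b}\hookrightarrow Y_{s,b}\hookrightarrow
(C\cap L^\infty)(\R;E_s),\qquad b'>b>\tfrac12.
\end{equation}
Fix a real $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$\psi_T(t)=\psi(t/T)$. We recall from \cite[Lemma 2.1]{GTV} that, for
$0\le\gamma<\frac12$, $0\le b'\le1-\gamma$ and $0<T\le1$,
\begin{equation}\label{GTV}
\Big\|\psi_T(t)\int_0^tf(t')\,dt'\Big\|_{H^{b'}(\R)}\lesssim
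T^{1-\gamma-b'}\|f\|_{H^{-\gamma}(\R)}.
\end{equation}

\begin{prop}\label{lin}
Let $\gamma\ge0$ and $\frac12<b<1-\gamma$. There is $\delta>0$ such that, for
$0<T\le1$,
$$\|\psi(t)S(t)u_0\|_{X_{s,b}}\lesssim\|u_0\|_{E_s},\qquad
\Big\|\psi_T(t)\int_0^tS(t-t')F(t')\,dt'\Big\|_{X_{s,b}}\lesssim
T^\delta\|F\|_{Y_{s,-\gamma}}.$$
\end{prop}

\begin{proof}
Choose $b'\in(b,1-\gamma)$ and let $\delta=1-\gamma-b'$. By (\ref{emb}) it suffices
to bound the $Y_{s,b'}$ norms. In view of (\ref{conj}), the first bound holds because
$\psi\in H^{b'}$, and the second is (\ref{GTV}) applied for each $\zeta$.
\end{proof}

The next estimate will be used away from resonance. The frequency $\xi$ is only a
parameter in it.

\begin{prop}\label{L4}
Let $b>\frac12$, $\xi\ne0$ and $f\in L^2(\R^2)$. Put
$F(\mu,\tau)=\jb{\tau-\omega(\xi,\mu)}^{-b}f(\mu,\tau)$, and let $\check F$ be its
inverse Fourier transform in $(\mu,\tau)$. Then
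$$\|\check F\|_{L^4(\R^2)}\lesssim|\xi|^{1/8}\|f\|_{L^2}.$$
\end{prop}

\begin{proof}
By Plancherel and Cauchy-Schwarz,
$\|\check F\|_{L^4}^4\sim\|F*F\|_{L^2}^2\le\|f\|_{L^2}^4\sup M$, where
$$M(\mu,\tau)=\iint\frac{d\tau'\,d\mu'}
{\jb{\tau'-\omega(\xi,\mu')}^{2b}\jb{\tau-\tau'-\omega(\xi,\mu-\mu')}^{2b}}.$$
The two expressions in brackets add up to $A-2(\mu'-\mu/2)^2/\xi$, with $A$
independent of $\mu'$ and $\tau'$. We integrate in $\tau'$, using $2b>1$, and
substitute $m=(2/|\xi|)^{1/2}(\mu'-\mu/2)$. This gives
$$M\lesssim|\xi|^{1/2}\int\jb{A\mp m^2}^{-2b}\,dm\lesssim|\xi|^{1/2},$$
because the set of $m$ for which $m^2$ lies in a given unit interval has measure at
most $2$.
\end{proof}

Near resonance we use the following inequality of Loomis-Whitney type.

\begin{prop}\label{LW}
Let $c\in\R$ and $D=\{a\in\R:a^2>2|c|\}$. For $a\in D$ and $z\in\R$ put
$$\phi(a,z)=(a+z)\sqrt{5(a^2+az+z^2)+c}.$$
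Then, for nonnegative $G_1,G_2,G_3\in L^2(\R^2)$ and with $\xi_2=-\xi_1-\xi_3$,
\begin{multline*}
\int_{\xi_1,\xi_2\in D}|\xi_1|^{1/2}G_1\big(\xi_1,p+\phi(\xi_1,\xi_3)\big)
G_2\big(\xi_2,p-\phi(\xi_2,\xi_3)\big)G_3(\xi_3,p)\,d\xi_1d\xi_3dp\\
\le\sqrt2\,\|G_1\|_{L^2}\|G_2\|_{L^2}\|G_3\|_{L^2}.
\end{multline*}
\end{prop}

\begin{proof}
Let $a\in D$, $z\in\R$ and $Q=a^2+az+z^2$. Then $Q\ge\frac34a^2>|c|$ and
$(a+z)(a+2z)+Q=2(a+z)^2+z^2\ge0$. Hence
\begin{equation}\label{mono}
\partial_z\phi(a,z)=\frac{5Q+c+\frac52(a+z)(a+2z)}{\sqrt{5Q+c}}
\ge\frac{\frac32Q}{\sqrt{6Q}}\ge\frac{|a|}2.
\end{equation}
By Cauchy-Schwarz, first in $\xi_1$ and then in $(\xi_3,p)$, the square of the
integral is at most $\|G_3\|_{L^2}^2$ times
$$\int_D\int_D|a|\Big(\iint G_1\big(a,p+\phi(a,z)\big)^2\,
G_2\big(a',p-\phi(a',z)\big)^2\,dz\,dp\Big)\,da\,da'.$$
Fix $a,a'\in D$ and consider the map $(z,p)\mapsto(p+\phi(a,z),\,p-\phi(a',z))$. By
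(\ref{mono}) the difference of its components is a strictly increasing function of
$z$, so the map is injective. Its Jacobian is
$\partial_z\phi(a,z)+\partial_z\phi(a',z)\ge|a|/2$. The inner integral is therefore
at most $2|a|^{-1}\|G_1(a,\cdot)\|_{L^2}^2\|G_2(a',\cdot)\|_{L^2}^2$, and it remains
to integrate in $a$ and $a'$.
\end{proof}

\section{The Bilinear Estimates}

\begin{theorem}\label{bilinear}
Let $0\le s\le1$, $b>\frac12$ and $\frac7{15}<\gamma<\frac12$. Then
$$\|\partial_x(uv)\|_{Y_{s,-\gamma}}\lesssim
\|u\|_{Y_{s,b}}\|v\|_{Y_{0,b}}+\|u\|_{Y_{0,b}}\|v\|_{Y_{s,b}}.$$
\end{theorem}

The proof is by duality. Let $\Gamma$ be the set of triples
$(\zeta_i,\tau_i)_{i=1}^3$ with $\sum\zeta_i=0$ and $\sum\tau_i=0$. It carries the
measure $d\zeta_1d\tau_1d\zeta_2d\tau_2$, which is invariant under permutations of
the indices. We discard the null set $\xi_1\xi_2\xi_3=0$ and put
$\sigma_i=\tau_i-\omega(\zeta_i)$. Since $\omega$ is odd,
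$$R=-\omega(\zeta_1)-\omega(\zeta_2)-\omega(\zeta_3)=\sigma_1+\sigma_2+\sigma_3 .$$
Thus $R$ is symmetric in the three indices, and so are
$$N=\max_i|\xi_i|,\qquad K=\min_i|\xi_i|,\qquad r=\frac{R}{\xi_1\xi_2\xi_3}.$$
The two largest of the $|\xi_i|$ are at least $N/2$, so $|\xi_1\xi_2\xi_3|\sim KN^2$.
Fix $N_0\ge1$ such that $N^{3/4}+3|\alpha|<N^2/8$ whenever $N\ge N_0$. We use two
domains.
\begin{description}
\item[Non-resonant domain] $A_1=\{N<N_0\}\cup\{|r|>N^{3/4}\}$.
\item[Resonant domain] $A_2=\{N\ge N_0,\ |r|\le N^{3/4}\}$.
\end{description}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Write $w_i=w(\zeta_i)$. From $\xi_3^2\le2\xi_1^2+2\xi_2^2$ and
$|\mu_3|\le N(|\mu_1/\xi_1|+|\mu_2/\xi_2|)$ we get $|\xi_3|w_3\le2N(w_1+w_2)$. As
$0\le s\le1$, it follows that
$$|\xi_3|w_3^s=|\xi_3|^{1-s}(|\xi_3|w_3)^s\le2N(w_1^s+w_2^s).$$
By duality, with $-(\zeta_3,\tau_3)$ as the frequency of the product, it is
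therefore enough to show that
$$\int_\Gamma\frac{N\,f_1f_2f_3}{\jb{\sigma_1}^b\jb{\sigma_2}^b\jb{\sigma_3}^\gamma}
\lesssim1$$
for all nonnegative $f_i=f_i(\zeta_i,\tau_i)$ with $\|f_i\|_{L^2(\R^3)}=1$. If
$|\sigma_j|$ is the largest of the $|\sigma_i|$, then
$\jb{\sigma_j}\gtrsim\jb{R}$. Since $\gamma<b$, we then have
$$\jb{\sigma_1}^b\jb{\sigma_2}^b\jb{\sigma_3}^\gamma
\ge\jb{\sigma_j}^\gamma\prod_{i\ne j}\jb{\sigma_i}^b
\gtrsim\jb{R}^\gamma\prod_{i\ne j}\jb{\sigma_i}^b .$$
After relabelling the indices, we are left to prove
\begin{equation}\label{main}
\int_\Gamma\frac{N}{\jb{R}^\gamma}\,\frac{f_1}{\jb{\sigma_1}^b}\,
\frac{f_2}{\jb{\sigma_2}^b}\,f_3\lesssim1 .
\end{equation}

\medskip
\noindent{\bf Non-resonant interaction.}
On $A_1$ we have $\jb{R}\gtrsim K\jb{N}^{11/4}$. This is trivial if $N<N_0$, and
otherwise it follows from $|R|\sim|r|KN^2$. Since $5-11\gamma<0$ and $K\le N$,
\begin{equation}\label{h}
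\frac{N\,|\xi_1\xi_2|^{1/8}}{\jb{R}^\gamma}\lesssim
K^{-\gamma}\jb{N}^{(5-11\gamma)/4}\le\sum_{j=1}^3h(\xi_j),
\end{equation}
where $h(\xi)=|\xi|^{-\gamma}\jb{\xi}^{(5-11\gamma)/4}$. The condition
$\frac7{15}<\gamma<\frac12$ says exactly that $h\in L^2(\R)$.

Let $a_i(\xi)=\|f_i(\xi,\cdot,\cdot)\|_{L^2}$. For fixed $\xi_1,\xi_2$,
Plancherel's theorem, H\"older's inequality with exponents $(4,4,2)$ and Proposition
\ref{L4} give
$$\int\frac{f_1}{\jb{\sigma_1}^b}\frac{f_2}{\jb{\sigma_2}^b}f_3\,
d\mu_1d\tau_1d\mu_2d\tau_2\lesssim|\xi_1\xi_2|^{1/8}a_1(\xi_1)a_2(\xi_2)a_3(\xi_3).$$
By (\ref{h}), the contribution of $A_1$ to (\ref{main}) is bounded by a constant
times
$$\sum_{j=1}^3\iint h(\xi_j)\,a_1(\xi_1)a_2(\xi_2)a_3(\xi_3)\,d\xi_1d\xi_2
\le\sum_{j=1}^3\|ha_j\|_{L^1}\le3\|h\|_{L^2}.$$
Here we applied Cauchy-Schwarz first with $\xi_j$ fixed and then in $\xi_j$.

\medskip
\noindent{\bf Resonant interaction.}
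Let $g_i(\zeta)=\|f_i(\zeta,\cdot)\|_{L^2}$. We drop the factor
$\jb{\sigma_2}^{-b}$ and apply Cauchy-Schwarz in $\tau_2$ and then in $\tau_1$.
Since $b>\frac12$, the contribution of $A_2$ to (\ref{main}) is bounded by a
constant times
\begin{equation}\label{res}
\int_{A_2}N|R|^{-\gamma}g_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_3)\,d\zeta_1d\zeta_2 .
\end{equation}
The multiplier and the domain are symmetric, so we may assume $|\xi_3|=K$. Then
$|\xi_1|,|\xi_2|\ge N/2$.

Introduce the slopes $p_i=\mu_i/\xi_i$ and the functions
$G_i(\xi,p)=|\xi|^{1/2}g_i(\xi,\xi p)$, which have $L^2$ norm $1$. Because
$\sum\xi_i=0$ and $\sum\xi_ip_i=0$, there are unique $p,\theta\in\R$ with
$$p_1=p-\theta\xi_2,\qquad p_2=p+\theta\xi_1,\qquad p_3=p.$$
For fixed $\xi_1,\xi_2$ we have $d\mu_1d\mu_2=|\xi_1\xi_2\xi_3|\,dp\,d\theta$, and so
\begin{equation}\label{measure}
g_1g_2g_3\,d\mu_1d\mu_2=|\xi_1\xi_2\xi_3|^{1/2}\prod_{i=1}^3G_i(\xi_i,p_i)\,dp\,d\theta .
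\end{equation}
Let $Q=\frac12\sum\xi_i^2$. It equals $\xi_i^2+\xi_i\xi_j+\xi_j^2$ for any $i\ne j$,
and hence $Q\ge\frac34N^2$. The identities
$$\sum\xi_i^3=3\xi_1\xi_2\xi_3,\qquad\sum\xi_i^5=5Q\,\xi_1\xi_2\xi_3,\qquad
\sum\xi_ip_i^2=-\theta^2\xi_1\xi_2\xi_3$$
show that
$$r=\theta^2-5Q+3\alpha .$$

The reflection $\mu_i\mapsto-\mu_i$, $i=1,2,3$, preserves $R$ and reverses the sign
of $\theta$. We may thus assume $\theta>0$ and use $r$ as a variable in place of
$\theta$. Put $c=r-3\alpha$, so that $\theta=\sqrt{5Q+c}$ and
$d\theta=dr/(2\theta)$. On $A_2$ we have $|c|<N^2/8$. Hence $\theta\ge N$ and, in
the notation of Proposition \ref{LW},
$$\xi_1,\xi_2\in D,\qquad p_1=p+\phi(\xi_1,\xi_3),\qquad p_2=p-\phi(\xi_2,\xi_3).$$
By (\ref{measure}), the factor that multiplies $G_1G_2G_3\,d\xi_1d\xi_3\,dp\,dr$ in
(\ref{res}) is
$$\frac{N}{2\theta}\,|r|^{-\gamma}|\xi_1\xi_2\xi_3|^{\frac12-\gamma}
\le|r|^{-\gamma}N^{1-3\gamma}N^{1/2}\lesssim k(r)\,|\xi_1|^{1/2},$$
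where $k(r)=|r|^{-\gamma}\jb{r}^{4(1-3\gamma)/3}$. In the last step we used
$1-3\gamma<0$ and the bound $N\gtrsim\jb{r}^{4/3}$, valid on $A_2$. We now apply
Proposition \ref{LW} for each fixed $r$, and find that (\ref{res}) is bounded by a
constant times $\int_\R k(r)\,dr$. This integral is finite, because $\gamma<1$ and
$5\gamma-\frac43>1$. This proves (\ref{main}).
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{local}]
Since $\frac12<b<\frac8{15}$, we can fix $\gamma$ with $\frac7{15}<\gamma<1-b$. For
$0<T\le1$ define
$$B(u,v)=-\frac{\psi_T(t)}2\int_0^tS(t-t')\partial_x(uv)(t')\,dt',\qquad
L(u)=\psi(t)S(t)u_0+B(u,u).$$
As $\omega$ is odd, $L$ preserves real valued functions. Abbreviate
$\|\cdot\|_s=\|\cdot\|_{X_{s,b}}$. Proposition \ref{lin}, Theorem \ref{bilinear} and
(\ref{emb}) give
\begin{equation}\label{tame}
\begin{gathered}
\|\psi(t)S(t)u_0\|_s\le C\|u_0\|_{E_s},\\
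\|B(u,v)\|_s\le CT^\delta\big(\|u\|_s\|v\|_0+\|u\|_0\|v\|_s\big)
\le2CT^\delta\|u\|_s\|v\|_s,
\end{gathered}
\end{equation}
with $C$ and $\delta$ independent of $T$ and of $s\in[0,1]$.

\emph{Existence.} Choose $T$ with $16C^2T^\delta\rho\le1$. If $\|u\|_s\le2C\rho$,
then the operator $B(u,\cdot)$ has norm at most $\frac14$ on $X_{s,b}$. Thus $L$
maps the closed ball of radius $2C\rho$ into its interior. It is a contraction
there, because $L(u)-L(v)=B(u+v,u-v)$. The fixed point solves (\ref{duhamel}) on
$I$, and it belongs to $C(I;E_s)$ by (\ref{emb}).

\emph{Dependence on the data.} The map $(u_0,u)\mapsto u-L(u)$ is a continuous
polynomial. At the fixed point its derivative in $u$ is $\mathrm{Id}-2B(u,\cdot)$,
which is invertible. By the analytic implicit function theorem, $u_0\mapsto u$ is
real analytic with values in $X_{s,b}$, and hence in $X_{s,b}(I)$.

\emph{Uniqueness.} Let $u,v\in X_{s,b}$ be extensions of two solutions on $I$, and
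suppose that $u(t_0)=v(t_0)$ for some $t_0\in I$. Let $0<T'\le1$ and
$J=I\cap[t_0-T',t_0+T']$. Define $B'$ like $B$, with initial time $t_0$ and cut-off
$\psi_{T'}(t-t_0)$. If $z\in X_{s,b}$ agrees with $u-v$ on $J$, then so does
$B'(u+v,z)$. The norms are invariant under time translation, so taking the infimum
over $z$ in (\ref{tame}) gives
$$\|u-v\|_{X_{s,b}(J)}\le2C(T')^\delta\|u+v\|_s\,\|u-v\|_{X_{s,b}(J)} .$$
Hence $u=v$ on $J$ for a small $T'$ that does not depend on $t_0$. Starting from
$t_0=0$, we cover $I$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\rho>\|u_0\|_{L^2}$ and carry out the construction above with $s=0$. The
iterates $u^{(n)}=L^n(0)$ converge in $X_{0,b}$ to the fixed point $u$, and
$\|u^{(n)}\|_0\le2C\rho$. By (\ref{tame}),
$$\|u^{(n+1)}\|_s\le C\|u_0\|_{E_s}+\tfrac14\|u^{(n)}\|_s .$$
So the iterates are bounded in $X_{s,b}$, and $u\in X_{s,b}$ by Fatou's lemma. The
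time of existence in $E_s$ therefore depends only on $\|u_0\|_{L^2}$.

To see that this norm is conserved, let $u_n$ be the Fourier projection of $u$ to
$\{|\zeta|\le n\}$. Then $u_n\to u$ in $Y_{0,b}$. With $(\cdot,\cdot)$ denoting the
pairing in $(x,y)$, (\ref{duhamel}) gives on $I$
$$\frac{d}{dt}\|u_n(t)\|_{L^2}^2=-\big(\partial_x(u^2),u_n\big)
=-\big(\partial_x[(u-u_n)(u+u_n)],u_n\big),$$
since $u_n$ is real and $(\partial_x(u_n^2),u_n)=0$. For $\eta\in C_0^\infty(-T,T)$,
Theorem \ref{bilinear} now yields
$$\Big|\int\eta'(t)\|u_n(t)\|_{L^2}^2\,dt\Big|\lesssim
\|u-u_n\|_{Y_{0,b}}\|u\|_{Y_{0,b}}\|\eta u\|_{Y_{0,\gamma}}\longrightarrow0 .$$
Thus the continuous function $\|u(t)\|_{L^2}^2$ is constant on $I$. We can therefore
restart the construction at the times $\pm T/2,\pm T,\dots$ with the same $T$. The
uniqueness argument above is local in time. It shows that the pieces agree where
they overlap, and that the global solution is unique in the stated class.
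\end{proof}

\end{document}
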